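# A short proof of Becerra's theorems on the Bar-Natan–van der Veen polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bar-Natan and van der Veen expand their universal knot invariant $Z_{\mathbb D}$ in terms of Laurent polynomials $\rho^{i,j}$. Becerra proved that $\rho^{i,j}=0$ for $j>i$, and computed $\rho^{1,1}$, $\rho^{2,1}$ and $\rho^{2,2}$, using Seifert surfaces, Gaussian calculus and computer algebra. We deduce both results from one observation: the derivation $\partial_a-2\varepsilon\,\partial_t$ of $\mathbb D$ annihilates the invariant of every 0-framed knot. The same argument gives a closed formula for every $\rho^{i,j}$ in terms of the Alexander polynomial and the $\rho^{k,0}$. This proves two conjectures from Becerra's paper.

## 1. Definitions and results

### The invariant

We use the algebra of [BV], with the conventions of [Be]. Put
$$\eta=h\varepsilon,\qquad q=e^{\eta},\qquad A=e^{-\eta a},\qquad T=e^{-ht}.$$
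The algebra $\mathbb D$ is the $h$-adically complete $\mathbb Q[\varepsilon][[h]]$-algebra generated by $y,t,a,x$, where $t$ is central and
$$[a,x]=x,\qquad [a,y]=-y,\qquad xy-q\,yx=\frac{1-A^2T}{h}. \tag{1}$$
The ordered monomials $y^kt^la^mx^n$ form a topological basis [BV]. Let $b=t+\varepsilon a$, and let subscripts denote tensor factors. The $R$-matrix and the balancing element are
$$R=\sum_{m\ge0}\frac{h^m}{[m]_q!}\;y_1^m\,e^{h\,b_1a_2}\,x_2^m,\qquad \kappa=(A^2T)^{1/2}, \tag{2}$$
where $[m]_q!=\prod_{k=1}^m(1+q+\dots+q^{k-1})$.

Draw a framed long knot $K$ from bottom to top, with the blackboard framing and with both strands pointing upwards at each crossing. The crossings cut the diagram into *edges*. Place $R$ at each positive crossing and $R^{-1}$ at each negative crossing, with the first tensor factor on the overstrand. Place $\kappa^r$ on each edge of rotation number $r$. Multiply all these factors from left to right, in the order in which the knot meets them. The result is the universal invariant $Z=Z_{\mathbb D}(K)\in\mathbb D$.

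### The polynomials

Let
$$W=h\,yA^{-1}x+\frac{qA^{-1}+TA-\frac12(q+1)(1+T)}{q-1}. \tag{3}$$
This is $h$ times the central element called $\boldsymbol w$ in [Be]. Let $\Delta$ be the Alexander polynomial of $K$, normalised by $\Delta(T)=\Delta(T^{-1})$ and $\Delta(1)=1$.

The polynomials $\rho^{i,j}$ are defined by the following expansion, due to Bar-Natan and van der Veen [BV]. *If $K$ is 0-framed, there are $\rho^{i,j}\in\mathbb Q[T^{\pm1}]$, with $\rho^{0,0}=1$, such that*
$$Z=\sum_{i\ge0}\sum_{j=0}^{2i}f_{i,j}(T)\,\eta^iW^j,\qquad f_{i,j}=\frac{\rho^{i,j}}{\Delta^{2i+1-j}}. \tag{4}$$
We set $\rho^{i,j}=0$ for $j>2i$. A prime will denote $d/dT$.

### Previous results

Our goal is the following statement, which combines the two main theorems of [Be].

**Theorem 1** (Becerra [Be, Theorems 1.1 and 1.2]). *Let $K$ be a 0-framed knot.*

*(a) $\rho^{i,j}=0$ whenever $j>i$.*

*(b) The following formulas hold:*
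$$\rho^{1,1}=\frac{2T}{1-T}\,\Delta',\qquad\qquad \rho^{2,1}=\frac{2T\Delta^4}{T-1}\left(\frac{\rho^{1,0}}{\Delta^3}\right)',$$
$$\rho^{2,2}=T\left(\frac{\Delta}{1-T}\right)^3\Big((3-T)(\Delta^{-1})'+2T(1-T)(\Delta^{-1})''\Big).$$

Part (a) was conjectured in [BV], where the formula for $\rho^{1,1}$ also appears.

Becerra's proof is the only proof of the whole theorem that I know of. It presents $K$ as the boundary of a Seifert surface in band form and turns this presentation into a Hopf-algebraic "band map". It then analyses that map with the contraction theorem for perturbed Gaussians. Part (b) also relies on computer calculations with the generating series of the band map, whose $\varepsilon^2$ term has over 8,000 monomials.

Later, Bosch [Bo] related $Z_{\mathbb D}$ to the $U_h(\mathfrak{sl}_2)$ invariant by twisting the $R$-matrix. Using Verma modules, he recovered the large-colour expansion of the coloured Jones polynomial from $Z_{\mathbb D}$ and identified $\rho^{1,0}$ with Rozansky's first polynomial.

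### What is new

Collect the coefficients of $W^j$ in (4), and define a series $\tau$, by
$$F_j=\sum_{i\ge0}f_{i,j}(T)\,\eta^i,\qquad\qquad \tau=2\,\frac{q-1}{q+1}=\eta-\frac{\eta^3}{12}+\cdots.$$
Since $\Delta(1)=1$, we may regard $F_j$ as an element of $\mathbb Q[[\eta,1-T]]$.

**Theorem 2.** *For every 0-framed knot and every $j\ge0$,*
$$F_{j+1}=\frac{\tau}{(j+1)(T-1)}\,\big(2TF_j'+jF_j\big). \tag{5}$$

Theorem 1 can be read off from (5), as we do in Section 3. Solving the recursion in Section 4 extends Theorem 1(b) to all $i$ and $j$. To my knowledge the recursion, its solution and this proof of Theorem 1 are new.

The proof uses no Seifert surface, coproduct, antipode, Gaussian calculus, representation theory or computer. From [BV] we take only the construction of $\mathbb D$ and the defining expansion (4), both of which are needed to state Theorem 1. The proof of Theorem 2 uses (4) only to know that $Z$ is a power series in $\eta$, $1-T$ and $W$.

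The cancellation in Lemma 4 is an infinitesimal form of a known principle: twists of the kind introduced by Reshetikhin [Re] do not change knot invariants. Bosch proves a version of this principle using braids [Bo, §2]. We prove what we need directly, using Alexander's numbering of regions [Al].

## 2. Proof of Theorem 2

Define a continuous $\mathbb Q[\varepsilon][[h]]$-linear derivation $\delta$ of $\mathbb D$ by
$$\delta a=1,\qquad \delta t=-2\varepsilon,\qquad \delta x=\delta y=0.$$
It respects the defining relations, because $\delta a$ and $\delta t$ are scalars and $\delta$ kills $A^2T=e^{-h(t+2\varepsilon a)}$. It also kills $\kappa=e^{-h(t+2\varepsilon a)/2}$. We let $\delta$ act on tensor products by the Leibniz rule.

### Step 1. One crossing

**Lemma 3.** *The element $R$ commutes with $a_1+a_2$, and*
$$\delta R=ht_1R+\eta\,(Ra_1-a_2R),\qquad \delta(R^{-1})=-ht_1R^{-1}+\eta\,(R^{-1}a_2-a_1R^{-1}).$$

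*Proof.* The first claim follows from $[a,y^m]=-my^m$ and $[a,x^m]=mx^m$. Since $\delta b=-\varepsilon$, we have
$$\delta(h\,b_1a_2)=hb_1-\eta a_2=ht_1+\eta a_1-\eta a_2 .$$
This element commutes with $b_1a_2$. So applying $\delta$ to a term $y_1^me^{hb_1a_2}x_2^m$ of (2) inserts it next to the exponential. There $a_1$ commutes with everything on its right, and $a_2$ commutes with everything on its left. This gives $\delta R$. The last formula follows from $\delta(R^{-1})=-R^{-1}(\delta R)R^{-1}$. ∎

### Step 2. The whole knot

**Lemma 4.** *If $K$ is 0-framed, then $\delta Z=0$.*

*Proof.* For an edge $e$, let $Z_e$ be the product defining $Z$ with one extra factor $a$ inserted on $e$. Its position on $e$ does not matter, since $a$ commutes with $\kappa$. At a crossing, multiplying $R^{\pm1}$ by $a_i$ on the left inserts $a$ on the incoming edge of strand $i$. Multiplying on the right inserts it on the outgoing edge.

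Call the incoming edges at a crossing $\mathrm{sw},\mathrm{se}$ and the outgoing edges $\mathrm{nw},\mathrm{ne}$, according to their compass positions. The strand from $\mathrm{sw}$ to $\mathrm{ne}$ is strand 1 at a positive crossing and strand 2 at a negative crossing.

By the Leibniz rule and $\delta\kappa=0$, the element $\delta Z$ is a sum with one term for each crossing. By Lemma 3, a crossing of sign $\pm$ contributes
$$\pm ht\,Z+\eta\,(Z_{\mathrm{ne}}-Z_{\mathrm{se}}).$$
The terms $\pm htZ$ cancel because the writhe is zero. It remains to show that the differences $Z_{\mathrm{ne}}-Z_{\mathrm{se}}$ sum to zero.

Since $R^{\pm1}$ commutes with $a_1+a_2$, at every crossing we have
$$Z_{\mathrm{nw}}+Z_{\mathrm{ne}}-Z_{\mathrm{sw}}-Z_{\mathrm{se}}=0. \tag{6}$$
Give the regions of the diagram their Alexander numbering: the unbounded region on the left has number $0$, and the number rises by $1$ when we cross the knot from its left to its right. Let $n(e)$ be the number of the region on the left of the edge $e$. If the region to the west of a crossing has number $k$, then
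$$n(\mathrm{sw})=n(\mathrm{nw})=k,\qquad n(\mathrm{se})=n(\mathrm{ne})=k+1.$$
Adding $k$ times (6) therefore gives
$$Z_{\mathrm{ne}}-Z_{\mathrm{se}}=\sum_{e\text{ outgoing}}n(e)Z_e-\sum_{e\text{ incoming}}n(e)Z_e .$$
Now sum over all crossings. Each bounded edge occurs once as outgoing and once as incoming, and the unbounded edges have $n(e)=0$. So the sum is zero. ∎

### Step 3. The chain rule

We have $\delta T=2\eta T$ and $\delta A=-\eta A$. By (3),
$$(q-1)W+\tfrac12(q+1)(1+T)=h(q-1)\,yA^{-1}x+qA^{-1}+TA.$$
The derivation $\delta$ multiplies each of the three terms on the right by $\eta$. Hence
$$(q-1)\,\delta W+\eta(q+1)T=\eta(q-1)W+\tfrac{\eta}{2}(q+1)(1+T).$$
The basis of ordered monomials shows that $\mathbb D$ is torsion-free over $\mathbb Q[\varepsilon][[h]]$. So we may cancel $q-1$ to get
$$\delta W=\eta W+\frac{\eta}{\tau}\,(1-T),$$
where $\eta/\tau$ is a unit of $\mathbb Q[[\eta]]$. In particular $\delta W$ commutes with $W$. Applying $\delta$ to $Z=\sum_jF_jW^j$ and using Lemma 4, we obtain
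$$0=\sum_{j\ge0}\Big(\eta\,(2TF_j'+jF_j)+(j+1)\frac{\eta}{\tau}(1-T)F_{j+1}\Big)W^j. \tag{7}$$

Equation (5) says exactly that each coefficient in (7) vanishes. So it remains to check that no nonzero power series over $\mathbb Q$ vanishes at $(\eta,1-T,W)$.

Expanding (3) gives
$$(\eta,\,1-T,\,W)\equiv h\,(\varepsilon,\,t,\,w_0)\pmod{h^2},\qquad w_0=yx+t\big(a+\tfrac12\big)+\varepsilon(a^2+a).$$
Let $P$ be the lowest nonzero homogeneous part of a power series, and let $d$ be its degree. The value of the series is then $h^dP(\varepsilon,t,w_0)$ modulo $h^{d+1}$. Modulo $h$, the last relation in (1) reads $[x,y]=t+2\varepsilon a$. Thus $w_0^k$ is congruent to $y^kx^k$ plus a combination of ordered monomials of $x$-degree less than $k$. It follows that $P(\varepsilon,t,w_0)\not\equiv0\pmod h$, so the value of the series is nonzero. This proves Theorem 2. ∎

## 3. Proof of Theorem 1

(a) Since $\eta$ divides $\tau$, induction on $j$ in (5) shows that $\eta^j$ divides $F_j$. That is, $\rho^{i,j}=0$ for $i<j$.

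(b) We have $\tau\equiv\eta\pmod{\eta^3}$. For $j=0$, the coefficients of $\eta$ and $\eta^2$ in (5) give
$$f_{1,1}=\frac{2T}{T-1}\,f_{0,0}',\qquad f_{2,1}=\frac{2T}{T-1}\,f_{1,0}'.$$
For $j=1$, the coefficient of $\eta^2$ gives
$$
\begin{aligned}
f_{2,2}&=\frac{2Tf_{1,1}'+f_{1,1}}{2(T-1)}
=\frac{1}{T-1}\left(\frac{2T^2}{T-1}f_{0,0}''-\frac{2T}{(T-1)^2}f_{0,0}'+\frac{T}{T-1}f_{0,0}'\right)\\[4pt]
&=\frac{T}{(1-T)^3}\Big((3-T)f_{0,0}'+2T(1-T)f_{0,0}''\Big).
\end{aligned}
$$
By (4),
$$f_{0,0}=\frac1\Delta,\quad f_{1,0}=\frac{\rho^{1,0}}{\Delta^3},\quad f_{1,1}=\frac{\rho^{1,1}}{\Delta^2},\quad f_{2,1}=\frac{\rho^{2,1}}{\Delta^4},\quad f_{2,2}=\frac{\rho^{2,2}}{\Delta^3}.$$
Substituting these gives the three formulas. ∎

## 4. A closed formula in all orders

This section is not needed for Theorem 1. Put
$$s=T^{1/2}+T^{-1/2},\qquad\text{so that}\qquad \frac{d}{ds}=\frac{2T^{3/2}}{T-1}\,\frac{d}{dT}.$$
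Let $c_{j,m}\in\mathbb Q$ be the coefficient of $\eta^m$ in $\tau^j=(2\tanh(\eta/2))^j$.

**Corollary 5.** *For every 0-framed knot and all $0\le j\le i$,*
$$\rho^{i,j}=\frac{\Delta^{2i+1-j}}{j!\;T^{j/2}}\;\sum_{k=0}^{i-j}c_{j,i-k}\,\frac{d^j}{ds^j}\!\left(\frac{\rho^{k,0}}{\Delta^{2k+1}}\right).$$
*In particular,*
$$\rho^{i,i}=\frac{\Delta^{i+1}}{i!\;T^{i/2}}\;\frac{d^i}{ds^i}\!\left(\frac1\Delta\right).$$

*Proof.* Put $G_j=T^{j/2}F_j$. Then (5) reads $(j+1)G_{j+1}=\tau\,dG_j/ds$, so
$$G_j=\frac{\tau^j}{j!}\,\frac{d^jF_0}{ds^j}.$$
Take the coefficient of $\eta^i$, noting that $c_{j,m}=0$ for $m<j$ and $c_{j,j}=1$. ∎

The corollary has three consequences.

1. The invariant $Z_{\mathbb D}(K)$ is determined by $\Delta$ and the polynomials $\rho^{k,0}$. More precisely, $\rho^{i,j}$ is an explicit expression in $\Delta$, the $\rho^{k,0}$ with $k\le i-j$, and their derivatives. This proves [Be, Conjecture 7.1], with the index range there read as $k\le i-j$. For example,
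$$\rho^{3,1}=\frac{2T\Delta^6}{T-1}\left(\frac{\rho^{2,0}}{\Delta^5}-\frac1{12\,\Delta}\right)'.$$

2. Every $\rho^{i,i}$ is determined by the Alexander polynomial. This proves [Be, Conjecture 7.2].

3. Theorem 1(a) is sharp for every knot with $\Delta\ne1$. Indeed, $T+T^{-1}=s^2-2$, so $\Delta$ is then a nonconstant polynomial in $s$. No derivative of $1/\Delta$ with respect to $s$ vanishes identically, and hence $\rho^{i,i}\ne0$ for all $i$.
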